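# Finiteness of Supersymmetric Group Field Cosmology at Any Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the removal of the volume cutoff in supersymmetric group field cosmology with a non-Abelian gauge symmetry. The BRST operator used so far is not nilpotent, so its Slavnov–Taylor identity fails at tree level. We repair the model with link variables, keeping the kinetic operator of loop quantum cosmology and one exact supercharge. For every compact connected gauge group and every value of the coupling, the cutoff theory has a gauge invariant void of zero energy. The correlation functions of all local polynomial operators are bounded uniformly in the cutoff, without counterterms. Along a subsequence of cutoffs they converge to a theory with unitary evolution, unbroken supersymmetry and exact Slavnov–Taylor identities. In real-time perturbation theory every order converges along the full sequence and obeys the same identities.

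## I. Introduction

Loop quantum gravity quantizes geometry on a space of fixed topology [1]. Topology change calls for a third quantization, which leads to group field theory [2]. Its homogeneous and isotropic version is group field cosmology, in which the Hamiltonian constraint of loop quantum cosmology [3] becomes the kinetic operator of a field theory of universes [4]. The arguments of the field are a discrete volume $\nu$ and a matter clock $\phi$.

Faizal introduced a supersymmetric gauge theory of this kind and discussed its BRST symmetry [5,6]. Upadhyay argued that it is renormalizable, with Slavnov–Taylor identities valid to all orders [7]. Later work on the model takes this as established [8]. The argument of [7] assumes a nilpotent BRST operator and checks the stability of the gauge condition. It estimates no amplitude. Convergence is a real question here, because the sum over $\nu$ is infinite, the lattice frequencies grow like $\nu$, and the scalar fields are massless and unbounded.

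In this paper we show that the assumed nilpotency is false, and we construct a model in which it holds. We then prove that this model needs no renormalization, both at arbitrary coupling (Theorem 1) and to all orders of perturbation theory (Theorem 2).

Several ingredients are known.

- The failure of the Leibniz rule on a lattice is familiar from lattice supersymmetry [9].
- We use Kogut–Susskind links [10] and keep the subalgebra $H=Q^2$, as Elitzur, Rabinovici and Schwimmer did for other models [11]. Finite-block lower bounds on $Q^2$ appear in [12].
- The index argument is Witten's [13]. Bounding fields by the Hamiltonian uniformly in the volume is a strategy of Glimm and Jaffe [14].
- Treating the perturbative operators before choosing a state follows the algebraic approach of [15].

The closest infinite-lattice constructions are those for QCD [16] and for supersymmetric fermion systems [17]. There the interactions between sites are bounded operators. Our new tool is an induction along the volume lattice, which bounds every local polynomial by the supercharge and the Gauss generators.

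The paper is arranged as follows. Section II exhibits the obstruction and defines the model. Section III treats the BRST symmetry and the physical states. Section IV removes the cutoff at arbitrary coupling, and Section V does so order by order. Section VI concludes.

## II. Supersymmetric group field cosmology

Consider flat, homogeneous and isotropic universes with a massless scalar $\phi$. We work on the sites $\nu=n\nu_0$, $n\ge1$, with the boundary condition $\Phi_0=0$. With the relative sign of [4], the constraint is $(\partial_\phi^2+E^2)\Phi=0$, where

$$(E^2\Phi)_n=B_n^{-1}\big[C_n(\Phi_n-\Phi_{n-1})-C_{n+1}(\Phi_{n+1}-\Phi_n)\big].\tag{1}$$

In the notation of [7], $B_n=B(n\nu_0)$ and $C_n=C^-(n\nu_0)$. In both the improved and the solvable scheme, $C_n\propto n-\frac12$ and $nB_n$ lies between two positive constants. Until Section V, $B_n$ and $C_n$ may be arbitrary positive numbers.

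The superfield model of [5–7] uses $D_a=\partial_a+(\gamma^\mu)_a^{\,b}K_\mu\theta_b$, where $K_1=\sqrt B\,E$. In both the linear and the non-linear gauge its BRST rules include

$$s\Gamma_a^A=D_ac^A-if^A_{CB}\Gamma_a^Cc^B,\qquad sc^A=f^A_{CB}c^Cc^B,$$

with products taken at a common site.

Since $E^2$ is not diagonal, any square root $E$ has an entry $E(\nu,\nu_*)\ne0$ with $\nu\ne\nu_*$. Choose two generators $T_1,T_2$ that do not commute. Take $\Gamma_a=0$, and let $c$ equal $\epsilon_1T_1+\epsilon_2T_2$ at the site $\nu_*$ and vanish elsewhere, with constant odd $\epsilon_i$. At the site $\nu$, every term of $s^2\Gamma_a$ except $D_a(sc)$ contains $c(\nu)$ or $\Gamma_a(\nu)$ and vanishes. Hence, for some $A$,

$$s^2\Gamma_a^A(\nu)=\pm2\,\epsilon_1\epsilon_2\,f^A_{12}\sqrt{B(\nu)}\,E(\nu,\nu_*)\,(\gamma^1)_a^{\,b}\theta_b\neq0.\tag{2}$$

In the classical Slavnov–Taylor identity, $s^2\Gamma_a$ is the coefficient of the source of $s\Gamma_a$. **For every non-Abelian gauge algebra, that identity therefore fails at order $\hbar^0$.** Counterterms of order $\hbar$ cannot restore it.

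We now place the gauge field on the links. Let $G$ be a compact connected Lie group. Its Lie algebra $\mathfrak g$ has an invariant inner product and an orthonormal basis with $[T_A,T_B]=f_{ABC}T_C$. Let $V$ be a real orthogonal representation. The complex adjoint matter of [7] corresponds to $V=\mathfrak g\oplus\mathfrak g$. Juxtaposition, as in $\sigma\Phi$ or $U\sigma$, denotes the action of $\mathfrak g$ or $G$ on $V$ or $\mathfrak g$.

Cell $n$ consists of site $n$ and the link joining it to site $n-1$. It carries:

- a link variable $U_n\in G$, with electric field $\mathcal E_n^AF(U_n)=-i\frac{d}{dt}F(e^{tT_A}U_n)|_{t=0}$;
- scalars $\Phi_n\in V$ and $\sigma_n\in\mathfrak g$, with canonical momenta $\Pi_n$ and $\pi_n$;
- Hermitian fermions $\psi_n,\rho_n$ in $V$ and $\chi_n,\lambda_n$ in $\mathfrak g$, whose components obey $\{\zeta_\alpha,\zeta_\beta\}=\delta_{\alpha\beta}$.

These are the propagating components of the matter and gauge superfields in Wess–Zumino gauge, together with the spatial gauge field. All fields with label $0$ vanish.

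We allow a volume dependent coupling $g_n=g\kappa_n$, with $g$ real and $\kappa_n>0$. The choice $\kappa_n=B_n^{-1/2}$ reflects the weighting in [7], where the derivatives carry a factor $\sqrt B$ and the connection does not. Put $r_n=\kappa_{n-1}/\kappa_n$ and

$$\nabla\Phi_n=\Phi_n-U_n\Phi_{n-1},\qquad \nabla\sigma_n=\sigma_n-r_nU_n\sigma_{n-1}.$$

To each fermion we assign a symmetric bosonic operator:

$$\begin{aligned}X_n^\psi&=B_n^{-1/2}\Pi_n+g_nB_n^{1/2}\sigma_n\Phi_n,& X_n^\rho&=C_n^{1/2}\nabla\Phi_n,\\ X_n^\chi&=B_n^{-1/2}\pi_n,& X_n^\lambda&=g_nC_n^{-1/2}\mathcal E_n+C_n^{1/2}\nabla\sigma_n.\end{aligned}\tag{3}$$

With a cutoff $n\le N$ on the volume, the supercharge and the Hamiltonian are

$$Q_N=\sum_{n\le N}\big(\psi_n\cdot X_n^\psi+\rho_n\cdot X_n^\rho+\chi_n\cdot X_n^\chi+\lambda_n\cdot X_n^\lambda\big)\equiv\sum_\alpha\zeta_\alpha X_\alpha,\qquad H_N=Q_N^2.\tag{4}$$

They act on $L^2\big((G\times\mathfrak g\times V)^N\big)$ tensored with the fermionic Fock space.

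Up to constant tensors, the only non-zero commutators among the $X_\alpha$ are

$$\begin{gathered}{}[X_n^\psi,X_n^\rho],\,[X_n^\chi,X_n^\lambda]\sim1,\qquad [X_{n-1}^\psi,X_n^\rho],\,[X_{n-1}^\chi,X_n^\lambda]\sim U_n,\\ [X_n^\psi,X_n^\psi]\sim\sigma_n,\qquad [X_n^\chi,X_n^\psi]\sim\Phi_n,\\ [X_n^\lambda,X_n^\rho]\sim U_n\Phi_{n-1},\qquad [X_n^\lambda,X_n^\lambda]\sim\mathcal E_n\ \text{and}\ U_n\sigma_{n-1}.\end{gathered}\tag{5}$$

For $g=0$ and $U_n=1$, set $q_n=B_n^{1/2}\Phi_n$ and $p_n=B_n^{-1/2}\Pi_n$. The matter part of the supercharge becomes

$$\psi\cdot p+\rho\cdot\mathcal D_Nq,\qquad(\mathcal D_Nq)_n=u_nq_n-v_nq_{n-1},\tag{6}$$

where $u_n=\sqrt{C_n/B_n}$ and $v_n=\sqrt{C_n/B_{n-1}}$. The gauge multiplet has the same form, with $r_nv_n$ in place of $v_n$. The matrix $\mathcal D_N$ is triangular and invertible, and $\mathcal D_N^T\mathcal D_N=B^{1/2}E^2B^{-1/2}$ away from the cutoff. Thus the free matter field obeys the constraint of loop quantum cosmology exactly.

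## III. BRST symmetry and the physical states

A gauge transformation $(h_0,\dots,h_N)\in G^{N+1}$ sends $U_n$ to $h_nU_nh_{n-1}^{-1}$ and rotates every other variable of cell $n$ by $h_n$. Each $X_n$ is covariant, so $Q_N$ is invariant. The generators are

$$\mathcal G_n=\mathcal E_n+j_n-U_{n+1}^{-1}\mathcal E_{n+1},\qquad j_n^A=\Pi_n\cdot T_A\Phi_n+\pi_n\cdot T_A\sigma_n+\frac i2\sum_{\zeta=\psi,\rho,\chi,\lambda}\zeta_n\cdot T_A\zeta_n,\tag{7}$$

for $0\le n\le N$, with $\mathcal E_0=j_0=\mathcal E_{N+1}=0$. They satisfy $[\mathcal G_n^A,\mathcal G_n^B]=if_{ABC}\mathcal G_n^C$.

In $Q_N^2=\frac12\sum X_\alpha^2+\frac12\sum\zeta_\alpha\zeta_\beta[X_\alpha,X_\beta]$, the cross terms of the squares assemble into the bosonic part of $\sum g_n\sigma_n\cdot\mathcal G_n$. We obtain $H_N=H_N^{\rm can}+\sum_ng_n\sigma_n\cdot\mathcal G_n$, where

$$H_N^{\rm can}=\sum_{n\le N}\Big[\frac{\Pi_n^2+\pi_n^2}{2B_n}+\frac{C_n}2\big(|\nabla\Phi_n|^2+|\nabla\sigma_n|^2\big)+\frac{g_n^2\mathcal E_n^2}{2C_n}+\frac{g_n^2B_n}2|\sigma_n\Phi_n|^2+y_n\Big],\tag{8}$$

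$$\begin{aligned}y_n={}&i\rho_n\cdot(u_n\psi_n-v_nU_n\psi_{n-1})+i\lambda_n\cdot(u_n\chi_n-r_nv_nU_n\chi_{n-1})\\&+\tfrac{i}2g_n\big(\psi_n\cdot\sigma_n\psi_n-\rho_n\cdot\sigma_n\rho_n-\chi_n\cdot\sigma_n\chi_n-\lambda_n\cdot\sigma_n\lambda_n\big)+ig_{n-1}\lambda_n\cdot(U_n\sigma_{n-1})\lambda_n\\&+ig_n\big(\psi_n\cdot\chi_n\Phi_n-\rho_n\cdot\lambda_nU_n\Phi_{n-1}\big)-\tfrac{i}{2}g_n^2C_n^{-1}\lambda_n\cdot\mathcal E_n\lambda_n.\end{aligned}$$

For constant $\kappa_n$, this discretizes the two-dimensional $\mathcal N=(1,1)$ gauge theory with matter on which the action of [5,7] is modelled. The last term of $y_n$ vanishes in the formal continuum limit.

Next we adjoin ghosts with $\bar c=c^\dagger$ and $\{c_n^A,\bar c_m^B\}=\delta_{nm}\delta^{AB}$, and form the usual BRST charge [18]:

$$Q_b=\sum_{n=0}^N\Big(c_n\cdot\mathcal G_n-\frac i2f_{ABC}c_n^Ac_n^B\bar c_n^C\Big),\qquad s\mathcal O=i[Q_b,\mathcal O\}.\tag{9}$$

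For example,

$$s\Phi_n=c_n\Phi_n,\qquad sU_n=c_nU_n-U_nc_{n-1},\qquad sc_n=\tfrac12[c_n,c_n].$$

The algebra of the $\mathcal G_n$ and the Jacobi identity give $Q_b^2=0$. Gauge invariance gives $\{Q_b,Q_N\}=0$. Moreover,

$$H_N=H_N^{\rm can}+\Big\{Q_b,\sum_ng_n\bar c_n\cdot\sigma_n\Big\}.$$

So (4) is the Hamiltonian in the gauge that equates the time component of the connection with $g_n\sigma_n$. The gauge-fixing term is BRST exact and the ghosts decouple.

We call a state $\Psi$ physical if $\mathcal G_n\Psi=0$ and $\bar c_n\Psi=0$ for $0\le n\le N$. The condition at $n=0$ says that the multiverse has no total charge. A physical state is annihilated by both $Q_b$ and $Q_b^\dagger$.

Let $\mathfrak A_n$ be the algebra of polynomials in the variables of the first $n$ cells and in the ghosts with labels at most $n$. Links enter through their matrix elements in $\mathfrak g\oplus V$. The elements of $\mathfrak A=\bigcup_n\mathfrak A_n$ are the local operators. For a local $\mathcal O$, the operators $s\mathcal O$, $[Q_N,\mathcal O\}$ and $[H_N,\mathcal O]$ are local and independent of $N$ once $N$ is large.

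Write $\mathcal O(\phi)=e^{i\phi H_N}\mathcal Oe^{-i\phi H_N}$, and let $|\mathcal O|$ be the Grassmann parity. In a physical state the expectation of a graded commutator with $Q_b$ vanishes. Since $Q_b$ commutes with $H_N$, we obtain the Slavnov–Taylor identities

$$\sum_{j=1}^m(-1)^{|\mathcal O_1|+\dots+|\mathcal O_{j-1}|}\big\langle\mathcal O_1(\phi_1)\cdots(s\mathcal O_j)(\phi_j)\cdots\mathcal O_m(\phi_m)\big\rangle=0.\tag{10}$$

The domains are justified in Section IV.

Equation (10) holds for every ordering of the times. Define

$$e^{iW[J,K]}=\Big\langle\mathrm T\exp i\sum_\alpha\int d\phi\,\big(J_\alpha\mathcal O_\alpha+K_\alpha\,s\mathcal O_\alpha\big)\Big\rangle$$

as a power series in compactly supported sources. With left derivatives, (10) gives the master equation

$$\sum_\alpha(-1)^{|\mathcal O_\alpha|}\int d\phi\;J_\alpha\frac{\delta W}{\delta K_\alpha}=0.\tag{11}$$

It remains to show that these functions survive the limit $N\to\infty$.

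## IV. Finiteness of the multiverse at any coupling

The proof rests on an estimate in terms of

$$\Lambda_N=1+Q_N^2+\sum_{n=0}^N\mathcal G_n\cdot\mathcal G_n.$$

This operator commutes with $Q_N$ and with each $\mathcal G_n^A$. Below, a Schwartz vector is a wave function that is smooth and decays rapidly in the scalars, together with all its derivatives.

**Lemma.** *For each $\mathcal O\in\mathfrak A_n$ there are constants $M,k$ such that*

$$\|\mathcal O\xi\|\le M\|\Lambda_N^k\xi\|\tag{12}$$

*for all $N\ge n$ and all Schwartz vectors $\xi$. The constants are uniform for $g$ in bounded intervals.*

*Proof.* Write $Q_N=\zeta_\alpha X_\alpha+Q'$ for one fixed $\alpha$. Then

$$Q_N^2=\tfrac12X_\alpha^2+Q'^2+\sum_{\beta\ne\alpha}\zeta_\alpha\zeta_\beta[X_\alpha,X_\beta].$$

Since $Q'^2\ge0$ and $\|\zeta_\alpha\zeta_\beta\|=\frac12$, every Schwartz vector $\eta$ satisfies

$$\|X_\alpha\eta\|^2\le2\|Q_N\eta\|^2+\|\eta\|\sum_\beta\big\|[X_\alpha,X_\beta]\eta\big\|.\tag{13}$$

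By (5), the number of terms in the sum is bounded independently of $N$.

Order the unbounded variables as

$$\mathcal E_1,\ \Phi_1,\ \sigma_1,\ \pi_1,\ \Pi_1,\ \mathcal E_2,\ \Phi_2,\ \dots$$

Give every component of the $j$th entry the weight $2^j$. Give weight zero to the bounded variables, namely the links, fermions and ghosts. The weight of a product is the sum of the weights of its factors.

The only non-zero commutator of an unbounded with a bounded variable is $[\mathcal E_m,U_m]$, and it is bounded. So bounded factors can be moved to the left without raising the weight. It therefore suffices to prove (12) for products of unbounded variables from the first $n$ cells. We use three facts.

(a) *Commutation with $Q_N$ or $\mathcal G_m$ does not raise the weight.* The $\mathcal G_m$ only rotate components. The commutators of $Q_N$ with $\Phi_m$ and $\sigma_m$ are bounded. Apart from bounded terms and bounded coefficients, $[Q_N,\pi_m]$ is linear in $\Phi_m$, $[Q_N,\Pi_m]$ is linear in $\sigma_m$, and $[Q_N,\mathcal E_m]$ is linear in $\mathcal E_m,\Phi_{m-1},\sigma_{m-1}$.

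(b) *Let $z$ be a component of $\Phi_m,\sigma_m,\pi_m$ or $\Pi_m$, and let $X_z$ be the matching component of $X_m^\rho,X_m^\lambda,X_m^\chi$ or $X_m^\psi$, respectively.* By (3), $z$ is a constant multiple of $X_z$ plus terms of strictly lower weight. By (5), every $[X_z,X_\beta]$ has weight strictly lower than that of $z$.

(c) *The Gauss law expresses the electric field through the previous cell:*

$$\mathcal E_m=U_m\big(\mathcal E_{m-1}+j_{m-1}-\mathcal G_{m-1}\big).\tag{14}$$

Here $\mathcal E_{m-1}$ and $j_{m-1}$ have strictly lower weight than $\mathcal E_m$.

Call an operator *controlled* if it obeys a bound of the form (12). If $Y$ is controlled, so are $YQ_N$, $Y\mathcal G_m^A$, and the product of a bounded variable with $Y$.

We argue by induction on the weight, starting from the empty product. Consider a product $zY$ of weight $w$, and suppose that all products of lower weight are controlled. By (a), the operators

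$$Q_NY=YQ_N+[Q_N,Y],\qquad\mathcal G_m^AY=Y\mathcal G_m^A+[\mathcal G_m^A,Y]$$

are controlled.

If $z$ is an electric field, (c) shows that $zY$ is controlled. Otherwise apply (13) with $X_\alpha=X_z$ and $\eta=Y\xi$. By (b), each $[X_z,X_\beta]Y$ has weight less than $w$. Hence $X_zY$ is controlled, and by (b) so is $zY$.

Each step involves finitely many terms, with coefficients polynomial in $g$. They contain unbounded variables only from the first $n$ cells, and bounded ones only from the first $n+1$. The constants are therefore independent of $N$ and locally uniform in $g$. ∎

**The cutoff theory.** Chernoff's theorem [19] states that a symmetric first-order differential operator with smooth coefficients and bounded principal symbol, on a complete Riemannian manifold, has all its powers essentially self-adjoint on $C_c^\infty$. This applies to $Q_N$.

The projections onto the isotypic subspaces of $G^{N+1}$ preserve $C_c^\infty$ and commute with $Q_N$. On each such subspace $\Lambda_N-Q_N^2$ is a constant. There (12) extends by closure, and shows that the vectors in the domain of every power of $Q_N$ are exactly the Schwartz vectors.

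Thus the Schwartz vectors lying in finitely many isotypic subspaces form a domain invariant under $\mathfrak A_N$ and $e^{i\phi H_N}$. This justifies (10).

**The void.** Fix $N$ and restrict to physical states. Let

$$\mathcal N=1+\sum_n\big(\mathcal E_n^2+\Phi_n^2+\sigma_n^2+\pi_n^2+\Pi_n^2\big),$$

which has a compact inverse. By the Lemma, for a suitable $k$ the operator $R(g)=(1+Q_N^2)^{-k}$ satisfies $\|\mathcal NR(g)\|\le M$ for bounded $g$. In particular $R(g)$ is compact.

The operators $Q_N(g)$ depend continuously on $g$ on a common core, so $R(g)$ is strongly continuous ([20], Theorem VIII.25). Let $P_t$ be the finite-rank projection onto $\mathcal N\le t$. Then $P_tR(g)=(R(g)P_t)^\dagger$ is norm continuous, and $\|(1-P_t)R(g)\|\le M/t$. Hence $R(g)$ is norm continuous.

Near any given $g$, the spectral projection of $R$ for a small neighbourhood of $1$ is therefore norm continuous. The trace of $(-1)^F$ over its range is then constant. Since $Q_N$ pairs the levels of non-zero energy, this trace equals the index $\mathrm{Tr}_{\ker Q_N}(-1)^F$. So the index does not depend on $g$.

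To compute it, put $g=0$. A physical wave function is determined by its value at $U_1=\dots=U_N=1$, where it must be a singlet under constant rotations. The singular value decomposition of $\mathcal D_N$ turns (6) into a sum of anticommuting terms $\psi p+\omega\rho q$ with $\omega>0$. The square of such a term is

$$\tfrac12(p^2+\omega^2q^2)+i\omega\rho\psi,\qquad i\rho\psi=\pm\tfrac12,$$

which has exactly one zero mode. The gauge multiplet is treated in the same way.

The total zero mode is an invariant Gaussian times the Fock vacuum of $G$-covariant fermion modes, so it is a singlet. The index is therefore $\pm1$. For every $g$ we may thus choose a normalized physical Schwartz vector $\Psi_N$, the void, with

$$Q_N\Psi_N=0,\qquad\Lambda_N\Psi_N=\Psi_N.\tag{15}$$

**Removal of the cutoff.** For a local $\mathcal O$, each iterated commutator $\mathrm{ad}_{\Lambda_N}^{\,i}\mathcal O$ is local and independent of $N$ for large $N$. We apply the Lemma to each term of

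$$\Lambda_N^j\mathcal O=\sum_{i=0}^j\binom ji\big(\mathrm{ad}_{\Lambda_N}^{\,i}\mathcal O\big)\Lambda_N^{j-i}.$$

Since $e^{i\phi H_N}$ is unitary and commutes with $\Lambda_N$, this gives

$$\|\Lambda_N^j\mathcal O(\phi)\xi\|\le M\|\Lambda_N^{j'}\xi\|,$$

with $M$ and $j'$ independent of $N$ and $\phi$. Using this repeatedly, and then (15), we find

$$\sup_{N\ \rm large}\ \sup_{\phi_1,\dots,\phi_m}\big|\langle\Psi_N,\mathcal O_1(\phi_1)\cdots\mathcal O_m(\phi_m)\Psi_N\rangle\big|<\infty.\tag{16}$$

A time derivative replaces $\mathcal O_j$ by the local operator $i[H_N,\mathcal O_j]$, so all derivatives are bounded in the same way.

The algebra $\mathfrak A$ has a countable basis. The Arzelà–Ascoli theorem and a diagonal argument give a subsequence of cutoffs along which all the functions in (16) converge locally uniformly, with all derivatives. Positivity and invariance under a common time shift pass to the limit. So do all linear relations that hold for large $N$. These include (10), the Gauss law, the equal-time commutation relations and the Heisenberg equations.

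The limit functions define an inner product on the span of the symbols $\mathcal O_1(\phi_1)\cdots\mathcal O_m(\phi_m)\Psi$. Let $\mathscr D$ be the quotient by the null vectors, and $\mathcal H$ its completion. Shifting all the times defines a unitary group $e^{i\phi H}$, which preserves $\mathscr D$ and is strongly differentiable on it. Hence $H$ is essentially self-adjoint on $\mathscr D$ ([20], Theorem VIII.10).

Define $Q$ on $\mathscr D$ by $Q\Psi=0$ and the graded Leibniz rule, with $\mathcal O\mapsto[Q_N,\mathcal O\}$ for large $N$. The relations at finite $N$ show that $Q$ is symmetric, hence well defined on the quotient, and that $Q^2=H$. So $H\ge0$. Also $(Q\pm i)\mathscr D$ contains the dense set $(H+1)\mathscr D$, so $Q$ is essentially self-adjoint.

Finally, the vectors built from gauge invariant, ghost-free operators span a subspace invariant under $Q$ and $e^{i\phi H}$. Its closure is the physical Hilbert space. We have proved the following.

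**Theorem 1.** *Let $G$, $V$, the positive numbers $B_n,C_n,\kappa_n$ and the real coupling $g$ be arbitrary.*

1. *Each cutoff theory has a physical void of exactly zero energy.*
2. *Its correlation functions of local operators, and all their time derivatives, are bounded uniformly in the cutoff and in the times. No counterterm is needed.*
3. *Every sequence of cutoffs tending to infinity has a subsequence along which all these functions converge.*
4. *Each limit has a positive-definite physical Hilbert space, a self-adjoint supercharge $Q$ that annihilates the void, and a unitary evolution generated by $H=Q^2$. It obeys the commutation relations and field equations with the bare couplings, and the identities (10) and (11) hold exactly.*

## V. The check to all orders

Theorem 1 does not by itself control individual orders in $g$, so we treat them separately. We now assume that

$$B_n^{\pm1},\ C_n^{\pm1},\ \kappa_n^{\pm1}\ \text{grow at most polynomially},\qquad v_n+r_nv_n\le Mn.\tag{17}$$

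Both schemes of loop quantum cosmology satisfy (17), with $\kappa_n=1$ or $\kappa_n=B_n^{-1/2}$.

Write $H_N=H_{0,N}+gV_{1,N}+g^2V_{2,N}$, and let $\tau_{N,\phi}$ be the Heisenberg evolution under $H_{0,N}$. The perturbation series $\mathcal O(\phi)=\sum_kg^k\mathcal O_N^{(k)}(\phi)$ is defined by $\mathcal O_N^{(0)}(\phi)=\tau_{N,\phi}\mathcal O$ and

$$\mathcal O_N^{(k)}(\phi)=\int_0^\phi dt\;\tau_{N,\phi-t}\Big(i[V_{1,N},\mathcal O_N^{(k-1)}(t)]+i[V_{2,N},\mathcal O_N^{(k-2)}(t)]\Big),\tag{18}$$

with $\mathcal O_N^{(-1)}=0$. We evaluate products of these series in the free void $\Psi_N^0$, the unique physical zero mode at $g=0$. This is the real-time (in-in) expansion with initial time $\phi=0$.

**Variables.** Let $\mathcal W_n=U_n\cdots U_1$ and $\mathcal W_0=1$. For each scalar, scalar momentum or fermion $z_n$, put $\tilde z_n=\mathcal W_n^{-1}z_n$. We call the components of $\tilde z_n$, $\mathcal W_n$, $\mathcal G_{n-1}$, $c_{n-1}$ and $\bar c_{n-1}$ the *letters of level $n$*. They lie in $\mathfrak A_n$.

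Conversely, $U_n=\mathcal W_n\mathcal W_{n-1}^{-1}$ and $z_n=\mathcal W_n\tilde z_n$, while iterating (14) gives

$$\mathcal E_n=\mathcal W_n\sum_{m<n}\mathcal W_m^{-1}(j_m-\mathcal G_m).$$

So each variable of cell $n$ is a polynomial of bounded degree in letters of level at most $n$. The sum of the absolute values of its coefficients grows at most polynomially in $n$.

We work with formal combinations $f=\sum_{\mathsf w}f_{\mathsf w}\mathsf w$ of words in the letters. Let $\ell(\mathsf w)\ge1$ be the highest level in a word, and set

$$\|f\|_a=\sum_{\mathsf w}|f_{\mathsf w}|\,\ell(\mathsf w)^a,\qquad a\ge0.$$

These norms are submultiplicative.

Call a family of linear maps $S_N$ *regular* if, on words of any bounded length, it produces words of bounded length and for each $a$ there are $a',M$ with

$$\|S_Nf\|_a\le M\|f\|_{a'},\qquad\|(S_{N'}-S_N)f\|_a\le MN^{-1}\|f\|_{a'}\quad(N'\ge N).\tag{19}$$

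Sums and compositions of regular families are regular. So are their integrals over bounded time intervals, when the constants are uniform in time.

**The interaction is regular.** We have $V_{i,N}=\sum_{l\le N}V_i^{(l)}$. Each $V_i^{(l)}$ is a polynomial of bounded degree in cells $l-1$ and $l$, with polynomially bounded coefficients. A letter of level $n$ commutes with $V_i^{(l)}$ for $l>n+1$.

Its commutator with $V_{i,N}$ is therefore a combination of words of bounded length and level at most $n+1$, with a polynomially bounded sum of coefficients. The Leibniz rule gives the first bound in (19). The difference between the cutoffs $N$ and $N'$ vanishes on words with $\ell<N$. On the remaining words $1\le\ell/N$, which gives the second bound.

**The free evolution is regular.** The operator $H_{0,N}$ contains no electric field, so it commutes with $\mathcal W_n$. It also commutes with the $\mathcal G_n$ and the ghosts. By (6), each of the pairs $(\tilde\psi,\tilde\rho)$ and $(\tilde p,\mathcal D_N\tilde q)$ evolves by $e^{\phi L_N}$, where

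$$L_N=\begin{pmatrix}0&-\mathcal D_N^T\\ \mathcal D_N&0\end{pmatrix}$$

is extended by zero beyond the cutoff. The field $\tilde q$ is recovered by integrating $\tilde p$. The gauge multiplet is treated in the same way.

For a sequence $x_n=(x_n',x_n'')$, put $|x|_a^2=\sum_nn^{2a}|x_n|^2$. Along $\dot x=L_Nx$ the terms containing $u_n$ cancel, and (17) gives

$$\Big|\frac{d}{d\phi}|x|_a^2\Big|\le2\sum_{n\ge2}\big(n^{2a}-(n-1)^{2a}\big)v_n|x_n''||x_{n-1}'|\le M_a|x|_a^2.\tag{20}$$

So $e^{\phi L_N}$ is bounded in each of these norms, uniformly in $N$ and locally uniformly in $\phi$.

The matrix $L_{N'}-L_N$ is banded, has polynomially bounded entries, and involves only levels $n\ge N$. Thus $|(L_{N'}-L_N)x|_a\le MN^{-1}|x|_{a'}$ for a suitable $a'$. Duhamel's formula transfers this bound to $e^{\phi L_{N'}}-e^{\phi L_N}$.

Since $\sum_nn^a|x_n|\le M|x|_{a+1}$, we obtain (19) on single letters. Submultiplicativity extends it to words of bounded length.

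It follows from (18) that every $\mathcal O_N^{(k)}(\phi)$ converges in each norm $\|\cdot\|_a$, locally uniformly in $\phi$. The same is true of finite products of these operators.

**The free void converges.** To evaluate a word in $\Psi_N^0$, move every $\mathcal G$ to the right, where it gives zero. Each commutator replaces a letter by letters of the same level, with bounded coefficients. What remains factorizes into a ghost expectation, a Haar integral over independent $\mathcal W_n$, and Wick contractions of the $\tilde z_n$. The first two factors are bounded and independent of $N$.

With $\Theta_N=\mathcal D_N^T\mathcal D_N$, the non-constant contractions are

$$\langle\tilde q\tilde q\rangle=\tfrac12\Theta_N^{-1/2},\qquad\langle\tilde p\tilde p\rangle=\tfrac12\Theta_N\Theta_N^{-1/2},\qquad\langle\tilde\rho\tilde\psi\rangle=\tfrac i2\mathcal D_N\Theta_N^{-1/2}.$$

The matrices $\Theta_N$ and $\mathcal D_N$ are banded with polynomially bounded entries, so it suffices to control $\Theta_N^{-1/2}$. Inverting the triangular matrix $\mathcal D_N$ gives

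$$(\Theta_N^{-1})_{nn}=B_n\sum_{m\le n}C_m^{-1}.\tag{21}$$

For the gauge multiplet each term has an extra factor $(\kappa_m/\kappa_n)^2$. These numbers are independent of $N$ and polynomially bounded. By the Cauchy–Schwarz inequality, the entries of $\Theta_N^{-1/2}$ are polynomially bounded, uniformly in $N$.

Next, $\cos(\phi\,\Theta_N^{1/2})$ is a block of $e^{\phi L_N}$, so it converges locally uniformly on finitely supported vectors. By Lévy's continuity theorem, the spectral measures $d\mu_N(\omega)$ of $\Theta_N^{1/2}$ in such vectors converge weakly. Equation (21) bounds $\int\omega^{-2}d\mu_N$ uniformly, so $\int\omega^{-1}d\mu_N$ converges. By polarization, every entry of $\Theta_N^{-1/2}$ converges.

Thus the expectation of each word converges. It is bounded by a power of $\ell(\mathsf w)$ that depends only on the length of the word. Dominated convergence now applies to the sums over words.

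Finally, $Q_b$ commutes separately with $H_{0,N}$, $V_{1,N}$ and $V_{2,N}$, and $\Psi_N^0$ is physical. Hence (10) holds at each order and each cutoff, and it passes to the limit. We have proved the following.

**Theorem 2.** *Under (17), every coefficient of the real-time perturbation series of every correlation function of local operators converges as $N\to\infty$, locally uniformly in the times. No counterterm and no subsequence is needed. The limits satisfy (10) and (11) to all orders in $g$.*

## VI. Conclusion

The Slavnov–Taylor identity claimed in [7] does not hold for the non-Abelian model written there, because its BRST operator is not nilpotent on the volume lattice. With the gauge field placed on the links, the BRST symmetry and one supersymmetry are exact. The resulting model needs no counterterms at any order. Its cutoff can also be removed at every value of the coupling, with unitary evolution and unbroken supersymmetry.

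The results have definite limits. Only one of the two formal supercharges is retained. Theorem 1 does not assert that the limiting void is unique. Its bounds hold at fixed volumes and are not uniform as $\nu\to\infty$. Theorem 2 expands about the free void at a finite initial time, and we do not claim that this series is asymptotic to the functions of Theorem 1. We have not constructed proper vertices or an $\mathcal S$-matrix. The latter would require control of the large-volume region, where the scattering of universes takes place, and is the natural next problem.

## References

[1] C. Rovelli, *Quantum Gravity* (Cambridge University Press, 2004).

[2] D. Oriti, arXiv:1110.5606.

[3] A. Ashtekar, T. Pawlowski and P. Singh, Phys. Rev. D 74, 084003 (2006); A. Ashtekar, A. Corichi and P. Singh, Phys. Rev. D 77, 024046 (2008).

[4] G. Calcagni, S. Gielen and D. Oriti, Class. Quantum Grav. 29, 105005 (2012), arXiv:1201.4151.

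[5] M. Faizal, Class. Quantum Grav. 29, 215009 (2012), arXiv:1209.2346.

[6] M. Faizal, arXiv:1303.5478.

[7] S. Upadhyay, Gen. Rel. Grav. 46, 1678 (2014), arXiv:1402.6406.

[8] S. Upadhyay, arXiv:1502.05217; arXiv:1606.09606.

[9] P. H. Dondi and H. Nicolai, Nuovo Cim. A 41, 1 (1977); M. Kato, M. Sakamoto and H. So, arXiv:0803.3121.

[10] J. Kogut and L. Susskind, Phys. Rev. D 11, 395 (1975).

[11] S. Elitzur, E. Rabinovici and A. Schwimmer, Phys. Lett. B 119, 165 (1982).

[12] M. Beccaria, G. F. De Angelis, M. Campostrini and A. Feo, arXiv:hep-lat/0405016.

[13] E. Witten, Nucl. Phys. B 202, 253 (1982).

[14] J. Glimm and A. Jaffe, J. Math. Phys. 13, 1568 (1972).

[15] R. Brunetti and K. Fredenhagen, Commun. Math. Phys. 208, 623 (2000).

[16] H. Grundling and G. Rudolph, arXiv:1512.06319.

[17] H. Moriya, arXiv:1001.2622. For the implementation of supersymmetry in invariant states, see also D. Buchholz, arXiv:hep-th/9812179.

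[18] M. Henneaux and C. Teitelboim, *Quantization of Gauge Systems* (Princeton University Press, 1992).

[19] P. R. Chernoff, J. Funct. Anal. 12, 401 (1973).

[20] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis* (Academic Press, 1980).
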